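\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\sym}{sym}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\angles}{\langle}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
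\newcommand{\QQ}{\mathcal Q}
\newcommand{\id}{\mathit{id}}
\newcommand{\fdot}{{{}\cdot{}}}
\newcommand{\UPer}{U_{\mathrm{per}}}
\newcommand{\UIso}{U_{\mathrm{iso},0,0}}
\newcommand{\Uiso}{U_{\mathrm{iso}}}
\newcommand{\Urot}{U_{\mathrm{rot}}}

\begin{document}

\begin{center}
{\Large A Short Proof of the Korn Inequality for Objective Structures}\\[0.5cm]
Claude. Autonomous unpublished manuscript\\[0.8cm]
\end{center}

\begin{abstract}
We give an elementary proof of the discrete Korn inequality of Schmidt and Steinbach for objective structures of arbitrary dimension and codimension. The infinitesimal rigid motions that best fit a displacement near each particle are evaluated on the axis of the structure, instead of at the particles. This reduces the inequality to a summation by parts. Fourier analysis, power sum estimates and Diophantine approximation are not needed. The argument also shows that the seminorms involved do not depend on the interaction range, up to equivalence, and identifies their kernel.
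\end{abstract}

\tableofcontents

\section{Introduction}

In its simplest form, Korn's inequality says that a periodic vector field $u\in H^1_{\rm per}(\Omega,\R^d)$ on a cuboid $\Omega$ satisfies
\begin{equation}\label{eq:classical}
\norm{\nabla u}_{L^2(\Omega)}^2\le 2\norm{\sym\nabla u}_{L^2(\Omega)}^2 .
\end{equation}
So the linearized elastic energy, which sees only the strain, also controls the local rotations. The classical proof integrates by parts twice to obtain $\int\sum_{i,j}\partial_iu_j\,\partial_ju_i=\int(\operatorname{div}u)^2\ge0$; see \cite{Friedrichs} or \cite[Lemma~2.4]{Conti}. Discrete counterparts of \eqref{eq:classical} are used for periodic trusses and frames \cite{MB} and in the stability theory of crystal lattices \cite{HO}.

The objective structures of James \cite{James} are the orbits of points under discrete groups of Euclidean isometries. They include lattices, helices and nanotubes, and they need not have any translational symmetry. Such a structure is infinitely extended in $d_2$ directions and bounded in the remaining $d_1=d-d_2$. Schmidt and Steinbach \cite{SS} proved a Korn inequality in this generality as a basis for their stability theory \cite{SSstab,Steinbach}. For an interaction range $\RR$, their seminorm $\norm u_\RR$ is the root mean square distance of the patches of a displacement $u$ from the infinitesimal rigid motions $x\mapsto a+Sx$, where
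\begin{equation}\label{eq:blocks}
S=\begin{pmatrix}S_1&S_2\\-S_2^T&S_3\end{pmatrix},\qquad S_1\in\Skew(d_1),\quad S_2\in\R^{d_1\times d_2},\quad S_3\in\Skew(d_2).
\end{equation}
The seminorm $\norm u_{\RR,0}$ is defined in the same way under the restriction $S_3=0$. Their main result is that the two seminorms are equivalent whenever $\RR$ is admissible \cite[Theorem~3.22]{SS}. In its complete form \cite[Theorem~3.32]{SS}, it also covers changes of $\RR$, finite difference versions of the seminorms, and their kernel.

The proof in \cite{SS}, the only one we know of, uses the Fourier transform on an abelian subgroup of finite index. This subgroup may rotate the bounded directions through irrational angles. As a result, $S_3$ appears together with oscillating terms containing the block $S_2$, which describes bending and cannot be controlled in general. The two are separated in \cite[Lemma~3.20]{SS} by an analysis of seven cases, based on Tur\'an's minimax theorem for power sums and Kronecker's approximation theorem.

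Our purpose is to prove the complete result without this step. The oscillating terms arise because the particles wind around an axis, a $d_2$-dimensional affine subspace on which the rotations of the bounded directions have no effect. The axis may contain no particle, but it lies in the affine hull of the structure. A rigid motion fitted to a patch can therefore be evaluated on the axis, and the motions of neighboring patches nearly agree there. The components of these values along the axis form a vector field whose discrete gradient is, in a fixed basis, the skew-symmetric matrix $S_3$ up to an error of order $\norm u_\RR$. The proof of \eqref{eq:classical} then bounds $S_3$.

Several ingredients have precedents. Comparing rigid motions on overlapping cells is a standard device in rigidity theory, see \cite{FJM}, and our Lemma~\ref{lem:overlap} is a quantitative form of the overlap argument in \cite[Lemma~3.12]{SS}. Describing a thin body by a displacement of its center line or middle surface together with a field of rotations is familiar from rod and plate theory, see in particular Griso \cite{Griso}. The definitions, the final removal of the block $S_3$, and the growth argument that identifies the kernel follow \cite{SS}. What we add is the reduction to the axis. The only result we use without proof is the classical normal form of a discrete group, which is already needed to define $d_1$ and $d_2$.

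\subsection*{Outline}
Section~\ref{sec:structures} provides commuting group elements and a point on the axis. In Section~\ref{sec:korn} we write the seminorms as least squares errors, compare neighboring fits, and prove the Korn inequality, Theorem~\ref{thm:korn}. The complete statement is Theorem~\ref{thm:all}. Section~\ref{sec:stronger} records the consequences for stronger seminorms and for space groups.

\subsection*{Notation}
We write $\abs\fdot$ and $\angles{\fdot,\fdot}$ for the Euclidean norm and inner product of vectors, matrices and finite families of vectors. Further, $\sym M=\frac12(M+M^T)$, and $\Skew(d)$ is the space of real skew-symmetric $d\times d$ matrices. Constants $C$ may depend on the structure and on the ranges, but never on the displacement or its period. Statement numbers in \cite{SS} refer to the arXiv version.

\section{Objective structures}\label{sec:structures}

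\subsection{Discrete groups and periodic functions}

An isometry $g$ of $\R^d$ acts by $g\cdot x=L(g)x+\tau(g)$, with $L(g)\in\mathrm O(d)$ and $\tau(g)\in\R^d$. A group $\G$ of isometries is \emph{discrete} if all its orbits are discrete. It is a \emph{space group} if, in addition, it contains $d$ linearly independent translations.

In suitable Euclidean coordinates every discrete group $\G$ has the following normal form, see \cite[A.4, Theorem~2]{Brown} and \cite{SSgroups}. There are a splitting $\R^d=\R^{d_1}\times\R^{d_2}$ and a homomorphism $\pi$ of $\G$ onto a space group of $\R^{d_2}$ such that
\[
g\cdot(y,z)=(O_g\,y,\ \pi(g)\cdot z),\qquad O_g\in\mathrm O(d_1),\quad g\in\G.
\]
As in \cite{SS}, we fix a group $\G$ of this form. Let $W=\{0\}\times\R^{d_2}$, and let $P$ be the orthogonal projection onto $W$. Then $\tau(g)\in W$ and $L(g)P=PL(g)$ for all $g\in\G$.

A subgroup of $\G$ that fixes a point is finite. Indeed, its orbits are bounded and uniformly separated, hence finite, and an isometry is determined by the images of $d+1$ affinely independent points. In particular, $\F=\ker\pi$ is finite.

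\begin{Lemma}\label{lem:commuting}
There are pairwise commuting $t_1,\dots,t_{d_2}\in\G$ such that each $L(t_i)$ is the identity on $W$ and the vectors $b_i=\tau(t_i)$ form a basis of $W$.
\end{Lemma}

\begin{proof}
Choose $s_1,\dots,s_{d_2}\in\G$ such that the $\pi(s_i)$ are linearly independent translations. As these translations commute, conjugation by $s_i$ permutes the finite set $s_j\F$. Hence $t_i=s_i^{\abs\F!}$ commutes with every $s_j$, and these elements have the required properties.
\end{proof}

We call a function $f$ on $\G$ \emph{periodic} if it is constant on the cosets of some normal subgroup $\HH$ of finite index. For periodic functions with values in a Euclidean space we set
\[
\angles{f,f'}_2=\frac1{[\G:\HH]}\sum_{g\HH\in\G/\HH}\angles{f(g),f'(g)},\qquad \norm f_2^2=\angles{f,f}_2 .
\]
This does not depend on the choice of the common period $\HH$. For each $k\in\G$, the right translation $f\mapsto f(\fdot k)$ preserves periodicity and this inner product, since it permutes the cosets. The space of periodic maps $\G\to\R^d$ is denoted by $\UPer$.

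In \cite{SS} the periods are particular normal subgroups $\mathcal T^N=\{t^N\mid t\in\mathcal T\}$ of finite index, where $N$ runs through the multiples of an integer $m_0$. This gives the same functions, because a normal subgroup of index $n$ contains $\mathcal T^{m_0n}$.

\subsection{Orbits and their axis}

Fix $x_0\in\R^d$. The orbit $\G\cdot x_0$ is an \emph{objective structure}. Its affine hull $X=\aff(\G\cdot x_0)$ is invariant under $\G$, and the stabilizer $\G_{x_0}$ is finite.

\begin{Lemma}\label{lem:axis}
There is a point $p\in X$ such that $g\cdot p=p+\tau(g)$ for all $g\in\G$.
\end{Lemma}

\begin{proof}
We have $t_i^n\cdot x_0=L(t_i)^nx_0+nb_i$, so
\begin{equation}\label{eq:growth}
\tfrac1n\,(t_i^n\cdot x_0-x_0)\to b_i\qquad\text{as }n\to\infty .
\end{equation}
Thus $X+W=X$, and $L(g)x=g\cdot x-\tau(g)\in X$ for all $x\in X$. The unique point $p\in X$ of least norm is therefore fixed by every $L(g)$.
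\end{proof}

We call $p+W$ the \emph{axis} of the structure. In \cite{SS} the coordinates are normalized further so that $X$ is a linear subspace. In that case one simply has $p=0$.

\begin{Example}\label{ex:sheet}
Let $d_1=d_2=2$ and $x_0=e_1$. Let $\G$ be generated by the two screw motions $t_i\cdot(y,z)=(R(\theta_i)y,\,z+e_i)$, where $R(\theta)$ is the planar rotation through $\theta$ and $\theta_1,\theta_2,2\pi$ are rationally independent. This group contains no nontrivial translation. Here $X=\R^4$ and $p=0$, and every particle has distance $1$ from the axis.
\end{Example}

\section{The discrete Korn inequality}\label{sec:korn}

\subsection{Rigidity seminorms as least squares errors}

A \emph{range} is a finite set $\RR\subset\G$ with $\RR\G_{x_0}=\RR$. For a map $v$ from a range or from $\G$ to $\R^d$, put
\[
\bar v(h)=\frac1{\abs{\G_{x_0}}}\sum_{k\in\G_{x_0}}L(k)v(hk).
\]
A map $u\in\UPer$ describes the displacement $L(g)\bar u(g)$ of the particle at $g\cdot x_0$. Its \emph{discrete derivative} at $g$ is the map
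\[
\nabla_\RR u(g)\colon\RR\to\R^d,\qquad h\mapsto\bar u(gh)-L(h)^T\bar u(g).
\]

\begin{Definition}\label{def:seminorms}
Let $\Sigma$ be a linear subspace of $\Skew(d)$, and let $\RR$ be a range or all of $\G$. Then $\Uiso^\Sigma(\RR)$ is the space of maps $v\colon\RR\to\R^d$ for which there are $a\in\R^d$ and $S\in\Sigma$ with
\[
L(h)\bar v(h)=a+S(h\cdot x_0-x_0)\qquad\text{for all }h\in\RR .
\]
The subspace of those $v$ for which this holds with $a=0$ is $\Urot^\Sigma(\RR)$. For a range $\RR$ and $u\in\UPer$ we set
\begin{align*}
\norm u_{\RR;\Sigma}&=\norm[\big]{g\mapsto\dist\big(u(g\fdot)|_\RR,\Uiso^\Sigma(\RR)\big)}_2,\\
\norm u_{\RR,\nabla;\Sigma}&=\norm[\big]{g\mapsto\dist\big(\nabla_\RR u(g),\Urot^\Sigma(\RR)\big)}_2,
\end{align*}
with Euclidean distances in $(\R^d)^\RR$.
\end{Definition}

The seminorms of \cite{SS} correspond to three choices of $\Sigma$:
\[
\begin{array}{l|l|l}
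\Sigma&\text{condition in \eqref{eq:blocks}}&\text{seminorms}\\ \hline
\Skew(d)&\text{none}&\norm\fdot_\RR,\ \norm\fdot_{\RR,\nabla}\\
\Sigma_0=\{S\in\Skew(d)\mid PSP=0\}&S_3=0&\norm\fdot_{\RR,0},\ \norm\fdot_{\RR,\nabla,0}\\
\Sigma_{0,0}=\{S\in\Skew(d)\mid SP=0\}&S_2=0,\ S_3=0&\norm\fdot_{\RR,0,0},\ \norm\fdot_{\RR,\nabla,0,0}
\end{array}
\]
Clearly $\norm\fdot_\RR\le\norm\fdot_{\RR,0}\le\norm\fdot_{\RR,0,0}$. We also write $\UIso=\Uiso^{\Sigma_{0,0}}(\G)$.

A \emph{$\Sigma$-field} is a periodic family $A=(A_g)_{g\in\G}$ of affine maps $A_g(x)=a_g+S_gx$ with $a_g\in\R^d$ and $S_g\in\Sigma$. Its \emph{residuals} with respect to $u\in\UPer$ are the periodic functions
\[
r_h(g)=L(h)\bar u(gh)-A_g(h\cdot x_0),\qquad h\in\G .
\]

\begin{Lemma}\label{lem:ls}
For every range $\RR$ and every $u\in\UPer$,
\begin{equation}\label{eq:ls}
\norm u_{\RR;\Sigma}^2=\min_A\sum_{h\in\RR}\norm{r_h}_2^2,
\end{equation}
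where $A$ runs through the $\Sigma$-fields. Restricting the minimum to fields with $r_\id=0$ gives $\norm u_{\RR,\nabla;\Sigma}^2$. If $\id\in\RR$, then
\begin{equation}\label{eq:nabla}
\norm u_{\RR;\Sigma}\le\norm u_{\RR,\nabla;\Sigma}\le\big(1+\abs\RR^{1/2}\big)\norm u_{\RR;\Sigma}.
\end{equation}
\end{Lemma}

\begin{proof}
The map $v\mapsto\bar v$ on $(\R^d)^\RR$ is the average of an orthogonal representation of $\G_{x_0}$, so it is an orthogonal projection. It fixes every element of
\[
V=\big\{h\mapsto L(h)^T\big(a+S(h\cdot x_0-x_0)\big)\bigm| a\in\R^d,\ S\in\Sigma\big\},
\]
and $\Uiso^\Sigma(\RR)$ is the preimage of $V$. Hence $\dist(v,\Uiso^\Sigma(\RR))=\dist(\bar v,V)$. Take $v=u(g\fdot)|_\RR$ and choose one optimal pair $(a,S)$ for each coset of a period of $u$. This gives \eqref{eq:ls}. The same argument with $a=0$ and $v=\bar v=\nabla_\RR u(g)$ leads to the affine maps $A_g(x)=\bar u(g)+S_g(x-x_0)$, which are those with $r_\id(g)=0$.

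The first inequality in \eqref{eq:nabla} is now clear. For the second, add $r_\id(g)$ to $A_g$ in a minimizer of \eqref{eq:ls}. The residuals become $r_h-r_\id$, and the triangle inequality applies.
\end{proof}

\subsection{Comparison of neighboring fits}

\begin{Definition}[{\cite[Definition~3.8]{SS}}]
A range $\RR$ is \emph{admissible} if it contains a product $\RR'\RR''$ of subsets of $\G$ such that $\id\in\RR'\cap\RR''$, the set $\RR'$ generates $\G$, and $\aff(\RR''\cdot x_0)=X$.
\end{Definition}

For a field $A$, an element $k\in\G$ and a point $x\in X$, define
\[
\delta_{k,x}(g)=L(k)A_{gk}(x)-A_g(k\cdot x).
\]
This is the discrepancy between the motions attached to $gk$ and to $g$ at the point $gk\cdot x$, written in the frame of $g$. The point $x$ need not be a particle.

\begin{Lemma}\label{lem:overlap}
Let $\RR$ be admissible, $k\in\G$ and $x\in X$. There is a constant $C=C(\RR,k,x)$ such that, for all $u\in\UPer$ and all $\Sigma$-fields $A$,
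\[
\norm{\delta_{k,x}}_2+\norm{r_k}_2\le C\varepsilon,\qquad\text{where }\varepsilon^2=\sum_{h\in\RR}\norm{r_h}_2^2 .
\]
\end{Lemma}

\begin{proof}
Inserting the definitions gives, for all $g,h,k,l\in\G$,
\begin{align}
\delta_{k,h\cdot x_0}(g)&=r_{kh}(g)-L(k)\,r_h(gk),\label{eq:overlap}\\
\delta_{kl,x}(g)&=\delta_{k,l\cdot x}(g)+L(k)\,\delta_{l,x}(gk).\label{eq:cocycle}
\end{align}
Call $k$ \emph{good} if for each $x\in X$ we have $\norm{\delta_{k,x}}_2\le C\varepsilon$ with $C$ independent of $u$ and $A$.

If $k\in\RR'$ and $h\in\RR''$, then $kh$ and $h$ lie in $\RR$, so $\norm{\delta_{k,h\cdot x_0}}_2\le2\varepsilon$ by \eqref{eq:overlap}. Since $\delta_{k,x}$ is affine in $x$ and $\aff(\RR''\cdot x_0)=X$, every $k\in\RR'$ is good.

By \eqref{eq:cocycle}, products of good elements are good. Inverses are good as well, since \eqref{eq:cocycle} with $l=k^{-1}$ and $\delta_{\id,x}=0$ yields $\norm{\delta_{k^{-1},x}}_2=\norm{\delta_{k,k^{-1}\cdot x}}_2$. As $\RR'$ generates $\G$, all elements are good. Finally, \eqref{eq:overlap} with $h=\id$ gives $\norm{r_k}_2\le\norm{\delta_{k,x_0}}_2+\varepsilon$.
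\end{proof}

\begin{Theorem}\label{thm:range}
Let $\RR$ be admissible, and let $\QQ$ be any range. Then $\norm\fdot_{\QQ;\Sigma}\le C\norm\fdot_{\RR;\Sigma}$.
\end{Theorem}

\begin{proof}
Use a minimizer in \eqref{eq:ls} for $\RR$ as a competitor for $\QQ$, and apply Lemma~\ref{lem:overlap} to the finitely many $r_k$ with $k\in\QQ$.
\end{proof}

\subsection{Reduction to the axis}

Let $t_i$ and $b_i$ be as in Lemma~\ref{lem:commuting}. For a periodic function $f\colon\G\to\R^{d_2}$ put
\[
D_if_j=f_j(\fdot t_i)-f_j,\qquad Df=(D_if_j)_{1\le i,j\le d_2}.
\]
The proof of \eqref{eq:classical} carries over to these differences.

\begin{Lemma}\label{lem:parts}
Every periodic $f\colon\G\to\R^{d_2}$ satisfies $\norm{Df}_2^2\le2\norm{\sym Df}_2^2$.
\end{Lemma}

\begin{proof}
The adjoint of $D_j$ is $D_j^*\varphi=\varphi(\fdot t_j^{-1})-\varphi$. It commutes with $D_i$ because $t_i$ and $t_j$ commute. Therefore
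\[
2\norm{\sym Df}_2^2-\norm{Df}_2^2=\sum_{i,j}\angles{D_if_j,D_jf_i}_2=\sum_{i,j}\angles{D_j^*f_j,D_i^*f_i}_2=\norm[\Big]{\sum_iD_i^*f_i}_2^2\ge0.\qedhere
\]
\end{proof}

\begin{Theorem}[The discrete Korn inequality]\label{thm:korn}
For every admissible range $\RR$ there is a constant $C$ such that
\[
\norm u_\RR\le\norm u_{\RR,0}\le C\norm u_\RR\qquad\text{for all }u\in\UPer .
\]
\end{Theorem}

\begin{proof}
Only the second inequality needs proof. Let $A_g(x)=a_g+S_gx$ be a minimizer in \eqref{eq:ls} for $\Sigma=\Skew(d)$. With the point $p$ of Lemma~\ref{lem:axis}, define the periodic functions
\[
f_j(g)=\angles{A_g(p),b_j},\qquad
\sigma_{ij}(g)=\angles{S_gb_i,b_j},\qquad
\eta_{ij}(g)=\angles{\delta_{t_i,p}(g),b_j}.
\]
Since $p\in X$, Lemma~\ref{lem:overlap} gives $\norm\eta_2\le C\norm u_\RR$. Since $L(t_i)^Tb_j=b_j$ and $t_i\cdot p=p+b_i$, we have
\begin{equation}\label{eq:key}
\eta_{ij}(g)=\angles{A_{gt_i}(p),b_j}-\angles{A_g(p)+S_gb_i,b_j}=D_if_j(g)-\sigma_{ij}(g).
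\end{equation}
Thus $Df=\sigma+\eta$. The matrix $\sigma(g)$ is skew-symmetric, so $\sym Df=\sym\eta$, and Lemma~\ref{lem:parts} yields
\[
\norm\sigma_2\le\norm{Df}_2+\norm\eta_2\le(\sqrt2+1)\norm\eta_2\le C\norm u_\RR .
\]
Because the $b_i$ form a basis of $W$, we also have $\abs{PS_gP}\le C\abs{\sigma(g)}$.

Now replace $S_g$ by $S_g-PS_gP$. This produces a $\Sigma_0$-field with residuals $r_h(g)+PS_gP(h\cdot x_0)$. By \eqref{eq:ls} and the triangle inequality,
\[
\norm u_{\RR,0}\le\norm u_\RR+C\norm\sigma_2\le C\norm u_\RR.\qedhere
\]
\end{proof}

\begin{Remark}
If $p$ were replaced by the particle $x_0$, the right-hand side of \eqref{eq:key} would contain the additional term $-\angles{S_g(L(t_i)x_0-x_0),b_j}$, which involves the block $S_2$. In Example~\ref{ex:sheet} the vector $L(t_i)^nx_0-x_0$ is nonzero for all $n\ne0$, so passing to powers of $t_i$ does not remove this term. It is the source of the oscillating sums in \cite[Lemma~3.20]{SS}. At $p$ it vanishes.
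\end{Remark}

\subsection{The common kernel}

\begin{Theorem}\label{thm:kernel}
If $\RR$ is admissible, then each of $\norm\fdot_\RR$, $\norm\fdot_{\RR,0}$ and $\norm\fdot_{\RR,0,0}$ has the kernel $\UIso\cap\UPer$.
\end{Theorem}

\begin{proof}
Let $\norm u_\RR=0$, and let $A$ be a minimizer in \eqref{eq:ls}. By Lemma~\ref{lem:overlap} all residuals $r_k$ vanish. Evaluating them at $g=\id$ gives
\[
L(k)\bar u(k)=a_\id+S_\id(k\cdot x_0)\qquad\text{for all }k\in\G .
\]
The left-hand side is bounded, since $u$ is periodic. Taking $k=t_i^n$, dividing by $n$ and using \eqref{eq:growth}, we find $S_\id b_i=0$. Hence $S_\id\in\Sigma_{0,0}$ and $u\in\UIso$.

Conversely, let $u\in\UIso\cap\UPer$, so that $L(k)\bar u(k)=B(k\cdot x_0)$ for all $k\in\G$, where $B$ is affine with linear part $S\in\Sigma_{0,0}$. Then $L(h)\bar u(gh)=L(g)^TB(gh\cdot x_0)$. The map $x\mapsto L(g)^TB(g\cdot x)$ has the linear part $L(g)^TSL(g)\in\Sigma_{0,0}$. Thus $u(g\fdot)|_\RR\in\Uiso^{\Sigma_{0,0}}(\RR)$ for every $g$, and $\norm u_{\RR,0,0}=0$. The claim follows from $\norm\fdot_\RR\le\norm\fdot_{\RR,0}\le\norm\fdot_{\RR,0,0}$.
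\end{proof}

We have now obtained all of \cite[Theorem~3.32]{SS}.

\begin{Theorem}\label{thm:all}
Let $\RR_1$ and $\RR_2$ be admissible ranges. The eight seminorms
\[
\norm\fdot_{\RR_i},\qquad\norm\fdot_{\RR_i,0},\qquad\norm\fdot_{\RR_i,\nabla},\qquad\norm\fdot_{\RR_i,\nabla,0}\qquad(i=1,2)
\]
on $\UPer$ are mutually equivalent, and each has the kernel $\UIso\cap\UPer$.
\end{Theorem}

\begin{proof}
Combine \eqref{eq:nabla} with Theorems~\ref{thm:range}, \ref{thm:korn} and~\ref{thm:kernel}.
\end{proof}

\section{Stronger seminorms and space groups}\label{sec:stronger}

In general $\norm\fdot_{\RR,0,0}$ is not equivalent to $\norm\fdot_\RR$, as the chains in \cite[Section~5]{SS} show. Since $\Sigma$ was arbitrary in Lemma~\ref{lem:ls} and Theorem~\ref{thm:range}, we nevertheless recover \cite[Theorem~4.3 and Corollary~4.7]{SS} as well.

\begin{Corollary}
Let $\RR_1$ and $\RR_2$ be admissible ranges. The four seminorms $\norm\fdot_{\RR_i,0,0}$ and $\norm\fdot_{\RR_i,\nabla,0,0}$, $i=1,2$, are mutually equivalent and have the kernel $\UIso\cap\UPer$. If $\G$ is a space group, they are also equivalent to $\norm\fdot_{\RR_1}$ and to $\norm{\nabla_{\RR_1}\fdot}_2$.
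\end{Corollary}

\begin{proof}
The first assertion follows from \eqref{eq:nabla} and Theorems~\ref{thm:range} and~\ref{thm:kernel}. For a space group we have $W=\R^d$ and $\Sigma_0=\Sigma_{0,0}=\{0\}$. Lemma~\ref{lem:ls} then gives $\norm u_{\RR_1,\nabla,0,0}=\norm u_{\RR_1,\nabla,0}=\norm{\nabla_{\RR_1}u}_2$, and Theorem~\ref{thm:all} applies.
\end{proof}

\end{document}
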